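# The cardinality theorem for finite automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kummer's cardinality theorem says that a set is computable as soon as some algorithm, given any $n$ distinct inputs, can rule out one of the $n+1$ possibilities for how many of them lie in the set. Tantau conjectured in 2002 that the same holds for finite automata and regular languages, and proved it for $n=2$. We prove the conjecture for all $n$, together with its analogue in every first-order structure. More generally, we give a decidable criterion for when one kind of partial information about a language, supplied by an automaton, yields another. Every such implication that holds for Turing machines holds for automata, but not conversely.

## 1. Introduction

**¶1.1.** Here are two riddles. Every binary word is the name of a knight, and some knights are loyal. Arthur's gatekeeper has a finite memory and reads names side by side, one letter at a time. Shown any two knights, he points to one who is loyal if either of them is. Must there be another finite-memory gatekeeper who can tell whether a single knight is loyal?

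No. The gatekeeper might always point to the name that comes first in the dictionary. This is correct whenever the loyal knights form an initial segment of the lexicographic order, and there are uncountably many such segments.

Now suppose instead that the gatekeeper, shown any three knights, announces a number from $0$ to $3$ which is *not* the number of loyal knights among them. This time the answer is yes (Theorem 5.4). In fact, the dictionary trick is in a precise sense the only obstruction in riddles of this kind (Theorem 5.3).

**¶1.2. Context.** With Turing machines as gatekeepers and any number $n$ of knights, the second riddle is Beigel's cardinality conjecture, proved by Kummer [Kum]. The statement fails for polynomial time. Tantau [Tan1, Tan2] conjectured that it becomes true again for finite automata; the problem is also recorded in [For]. He established three weaker statements for automata:

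- the case $n=2$;
- the "restricted" case, in which the excluded number is always $0$ or $n$;
- the nonspeedup theorem, in which the automaton lists $n$ candidates for the whole membership pattern.

He also proved first-order versions of these, which apply for instance to Presburger arithmetic [Tan2]. As far as we know, the conjecture has remained open for every $n\geq3$.

The conjecture is one instance of an *inclusion problem*: when does partial information of one kind yield partial information of another? The classical example is frequency computation, where $n$ membership questions are answered with at least $m$ correct answers. For Turing machines, that problem was solved by Kummer and Stephan [KS] and by McNicholl [McN].

For automata, Austinat, Diekert, Hertrampf and Petersen [ADHP], following Kinber, showed that frequency computation forces regularity exactly when $2m>n$. Tantau [Tan3] solved the inclusion problem when the information consists of a bounded number of candidate patterns, and found the same answer as for Turing machines.

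**¶1.3. Contribution.** We prove Tantau's conjecture, and its first-order version with no hypothesis on the structure (Theorem 5.4). We obtain it from a solution of the general inclusion problem for automata (Theorem 5.1): an inclusion fails exactly when a certain finite table exists. In particular, inclusion between regular frequency classes is decidable. We also show that the parallel with Turing machines holds in one direction only (Propositions 6.1 and 6.2).

**¶1.4. Related ideas.** One step of our argument resembles the proof of the main technical theorem of Abou Samra and Madore [ASM, §4], on oracles that answer in code. They make strategies that aim at opposite verdicts take part in the same play, so that they cannot both succeed. Finite fragments of strategies then serve as certificates for the true verdict.

In our argument, strategies defending incompatible claims about a set are all given one list of questions, and cannot all survive it. Their compactness argument bounds the length of each certificate separately. We need a single bound for all inputs, which comes from Ramsey theory and turns the certificates into first-order formulas.

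The other ingredients have known ancestors. The passage from automata to first-order definability is Tantau's. The descent in Theorem 3.5 follows Shelah's proof of definability of types [She] and Littlestone's learning algorithm [Lit]. Extracting chains from trees goes back to Shelah and Hodges [Hod], and tree ranks and a Ramsey lemma are also central to [Kum]. The language of pools comes from [BKS, Nic].

**¶1.5. Outline.** Section 2 sets up the definitions. Section 3 introduces the game and proves the main technical result, Theorem 3.5. Section 4 reduces its combinatorial hypothesis to finite tables. Section 5 deduces the main theorems, and Section 6 compares automata with Turing machines. Section 7 lists some questions.

**¶1.6. General notations and conventions.** We identify a set with its characteristic function and write $A(\bar x)=(A(x_1),\dots,A(x_n))$. The set of $n$-tuples of distinct elements of $U$ is $U^{(n)}$. For strings, $\mu\preceq\nu$ means that $\mu$ is a prefix of $\nu$. Positions in strings are numbered from $0$, and $E^{<h}$ is the set of strings over $E$ of length less than $h$. *Definable* means first-order definable with parameters.

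A relation on words is *regular* if a finite automaton accepts it when reading its arguments synchronously, the shorter ones being padded with blanks. The only outside result we need is the following standard one [KN, BG].

**Fact 1.7.** *A relation on $\Sigma^*$ that is definable from regular relations is regular. An automaton for it can be computed from the formula, the parameters and the given automata. In particular, the truth of sentences is decidable.*

## 2. Pools, approximators and trees

**Definition 2.1.** A **pool** of arity $n\geq1$ is a subset of $\{0,1\}^n$. A **specification** of arity $n$ is a set $\mathcal D$ of such pools that contains all singletons, is closed under subsets, and is closed under *overwriting*. The last condition means that if $P\in\mathcal D$, then setting one fixed coordinate to one fixed bit in all members of $P$ gives a pool in $\mathcal D$.

A **$\mathcal D$-approximator** on a set $U$ is a map $F\colon U^{(n)}\to\mathcal D$. It **approximates** $A\subseteq U$ if $A(\bar x)\in F(\bar x)$ for all $\bar x\in U^{(n)}$. It is *definable*, *regular* or *computable* if each of the $2^n$ relations "$b\in F(\bar x)$" is.

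We write $\mathrm{REG}[\mathcal D]$ and $\mathrm{REC}[\mathcal D]$ for the classes of languages, over finite alphabets, that have a regular and a computable $\mathcal D$-approximator respectively.

**Example 2.2.** The following are specifications.

- $\mathrm{Exact}=\{\varnothing,\{0\},\{1\}\}$, of arity $1$. The class $\mathrm{REG}[\mathrm{Exact}]$ consists of the regular languages.
- $\mathrm{Card}_n$, the pools in which some Hamming weight in $\{0,\dots,n\}$ does not occur. (Overwriting removes weight $0$ or weight $n$.)
- $\mathrm{Freq}_{m,n}$, for $1\le m\le n$, the pools contained in a Hamming ball of radius $n-m$.
- The pools with at most $m$ elements, for $m\geq1$.

Tantau's conjecture says that $\mathrm{REG}[\mathrm{Card}_n]\subseteq\mathrm{REG}[\mathrm{Exact}]$.

From now on, $\mathcal D$ and $\mathcal E$ are specifications of arities $n$ and $k$. Note that a pool $E\subseteq\{0,1\}^k$ outside $\mathcal E$ has at least two elements.

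**Definition 2.3.** Let $\mathcal A$ be a family of subsets of $X$. Its **trace** on a tuple $\bar x$ is $\{A(\bar x)\mid A\in\mathcal A\}$. We call $\mathcal A$ a **$\mathcal D$-family** if its trace on every $\bar x\in X^{(n)}$ belongs to $\mathcal D$.

**Lemma 2.4.** *Let $Y\subseteq X$ be infinite. Suppose that the members of $\mathcal A$ all agree outside $Y$, and that the traces of $\mathcal A$ on tuples in $Y^{(n)}$ belong to $\mathcal D$. Then $\mathcal A$ is a $\mathcal D$-family.*

*Proof.* Given $\bar x\in X^{(n)}$, replace its entries outside $Y$ by new distinct elements of $Y$. The trace on $\bar x$ is obtained from the trace on the new tuple by overwriting those coordinates. ∎

**Definition 2.5.** An **$\mathcal E$-tree of height $d$** on $X$ is a tree of strings over the alphabet $\{0,1\}^k$, with all leaves of length $d$, labelled as follows. Each internal node $\mu$ carries a tuple $\bar y_\mu\in X^{(k)}$ and a pool $E_\mu\notin\mathcal E$, and its children are the $\mu b$ for $b\in E_\mu$.

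A family $\mathcal A$ **realizes** the tree if for every leaf $\lambda$ there is $A_\lambda\in\mathcal A$ such that
$$A_\lambda(\bar y_\mu)=b\quad\text{whenever }\mu b\preceq\lambda .$$
An integer $d\geq1$ is a **bound** for $(\mathcal D,\mathcal E)$ if no $\mathcal D$-family realizes an $\mathcal E$-tree of height $d$.

**¶2.6.** Informally, a realized tree lets an adversary refute $d$ guesses from $\mathcal E$ in a row. For $\mathcal E=\mathrm{Exact}$, these are the trees that define Littlestone dimension.

A tree of height $d$ has fewer than $2^{kd}$ internal nodes, so it mentions at most $k2^{kd}$ points. Restricting a $\mathcal D$-family to these points gives a $\mathcal D$-family. Whether $d$ is a bound can therefore be decided by a finite search.

## 3. The interrogation game

Throughout this section, $d$ is a bound for $(\mathcal D,\mathcal E)$ and $F$ is a $\mathcal D$-approximator on a nonempty set $U$. We put $M=k2^{kd}$.

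**¶3.1.** One would like to apply a rank argument to the family of all sets approximated by $F$. But that family is not given to us as a definable family, and "these finitely many bits extend to a member of it" is a second-order statement. We replace it by the ability to survive $M$ questions.

**Definition 3.2.** An **assignment** is a finite partial function $\sigma$ from $U$ to $\{0,1\}$. It is **legal** if $\sigma(\bar x)\in F(\bar x)$ for every $\bar x\in(\operatorname{dom}\sigma)^{(n)}$. We write $\sigma[\bar y\mapsto b]$ for the union of $\sigma$ with the pairs $(y_i,b_i)$. When this union is not a function, every condition on it below is deemed false.

The **interrogation game** from $\sigma$ lasts $M$ rounds. In round $i$, Arthur names a point $x_i\in U$ and Merlin replies with a bit $c_i$. Merlin wins if $\sigma[\bar x\mapsto\bar c]$ is a legal assignment.

We define conditions $C_r(\sigma)$ and pools $G_r^\sigma(\bar y)$, for $\bar y\in U^{(k)}$, by recursion on $r$:

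- $C_0(\sigma)$ holds if Merlin has a winning strategy from $\sigma$;
- $G_r^\sigma(\bar y)=\{b\in\{0,1\}^k\mid C_r(\sigma[\bar y\mapsto b])\}$;
- $C_{r+1}(\sigma)$ holds if $G_r^\sigma(\bar y)\notin\mathcal E$ for some $\bar y\in U^{(k)}$.

**Lemma 3.3.** *Fix $r$, $\ell$ and $a\in\{0,1\}^\ell$. The set of $\bar z\in U^\ell$ satisfying $C_r(\varnothing[\bar z\mapsto a])$ is defined by an $\exists^*\forall^*$ formula in equality and the relations "$b\in F(\bar x)$". The formula can be computed from $r,a,d,\mathcal D,\mathcal E$.*

*Proof.* Once the bits are fixed, being a legal assignment is a quantifier-free condition on the points. The condition $C_0(\sigma)$ reads
$$\forall x_1\bigvee_{c_1\in\{0,1\}}\cdots\ \forall x_M\bigvee_{c_M\in\{0,1\}}\ \big(\sigma[\bar x\mapsto\bar c]\text{ is a legal assignment}\big),$$
which is equivalent to a universal formula. Since $\mathcal E$ is closed under subsets, $C_{r+1}(\sigma)$ reads
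$$\exists\bar y\in U^{(k)}\ \bigvee_{E\notin\mathcal E}\ \bigwedge_{b\in E}C_r(\sigma[\bar y\mapsto b]).$$
Up to equivalence, $\exists^*\forall^*$ formulas are closed under finite conjunction, finite disjunction and existential quantification. ∎

A winning strategy for Merlin need not describe any set approximated by $F$. The next proposition shows that this does not matter, because several strategies can be made to answer the same questions.

**Proposition 3.4.** *The condition $C_d(\varnothing)$ is false.*

*Proof.* Suppose it holds. Unfolding the recursion gives an $\mathcal E$-tree of height $d$ on $U$ with the following property. For each leaf $\lambda$, the requirements $\bar y_\mu\mapsto b$, for $\mu b\preceq\lambda$, form an assignment $\sigma_\lambda$ from which Merlin has a winning strategy.

Let $X$ be the set of points mentioned anywhere in the tree. By ¶2.6 we can list it as $x_1,\dots,x_M$, with repetitions if needed. Let Arthur play this same list against the strategy of every leaf. The play at $\lambda$ produces a legal assignment $A_\lambda\supseteq\sigma_\lambda$ whose domain is exactly $X$.

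View the $A_\lambda$ as subsets of $X$. By legality, their trace on any $\bar x\in X^{(n)}$ is contained in $F(\bar x)$, so it belongs to $\mathcal D$. They thus form a $\mathcal D$-family that realizes the tree, contradicting the choice of $d$. ∎

We can now prove the main technical result.

**Theorem 3.5.** *Suppose that $F$ approximates $A$. Then there are $r<d$ and a restriction $\sigma$ of $A$ to at most $k(d-1)$ points such that $G_r^\sigma$ is an $\mathcal E$-approximator that approximates $A$.*

*In particular, if $F$ is definable in a structure with universe $U$, then $A$ has a definable $\mathcal E$-approximator.*

*Proof.* Consider the pairs $(r,\sigma)$ such that $0\le r<d$, the assignment $\sigma$ is a restriction of $A$ to at most $k(d-1-r)$ points, and $C_{r+1}(\sigma)$ is false. By Proposition 3.4, $(d-1,\varnothing)$ is such a pair. Choose one with $r$ least.

Since $C_{r+1}(\sigma)$ is false, all values of $G_r^\sigma$ lie in $\mathcal E$. Suppose that $A(\bar y)\notin G_r^\sigma(\bar y)$ for some $\bar y$. Then the restriction $\sigma'=\sigma[\bar y\mapsto A(\bar y)]$ of $A$ fails $C_r$.

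If $r=0$, this is impossible, since Merlin wins from $\sigma'$ by answering according to $A$. If $r>0$, the pair $(r-1,\sigma')$ contradicts the minimality of $r$. Hence $G_r^\sigma$ approximates $A$.

The last assertion follows from Lemma 3.3, with the points of $\operatorname{dom}\sigma$ as parameters. ∎

## 4. Tables and their languages

We now study pairs $(\mathcal D,\mathcal E)$ that have no bound. We show that their arbitrarily tall trees can be taken so uniform that an automaton describes them.

**Definition 4.1.** A **table** for $\mathcal E$ consists of a pool $E\subseteq\{0,1\}^k$ outside $\mathcal E$ and a map
$$\tau\colon\{(a,b)\in E^2\mid a\neq b\}\to\{0,1\}^k .$$
Its *points* are the elements of $E^*\times\{1,\dots,k\}$, and we put $\bar p_\mu=((\mu,1),\dots,(\mu,k))$. Each $\eta\in E^{\mathbb N}$ defines a set of points $B_\eta$ by
$$B_\eta(\bar p_\mu)=\begin{cases}\eta_{|\mu|}&\text{if }\mu\preceq\eta,\\ \tau(\mu_j,\eta_j)&\text{if $j$ is the first position where $\mu$ and $\eta$ differ.}\end{cases}$$
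The table is **$\mathcal D$-admissible** if $\{B_\eta\mid\eta\in E^{\mathbb N}\}$ is a $\mathcal D$-family.

**¶4.2.** A **copy** of $E^{<h}$ in a tree of strings is a map $f$ from $E^{<h}$ to the tree such that $f(\mu)b\preceq f(\mu b)$ whenever $\mu b\in E^{<h}$. Copies can be composed.

An ordered pair of incomparable strings $(\mu,\nu)$ has a **fork** $(\rho;a,b)$, determined by $\rho a\preceq\mu$, $\rho b\preceq\nu$ and $a\ne b$. If $f$ is a copy, the fork of $(f(\mu),f(\nu))$ is $(f(\rho);a,b)$.

We need an elementary relative of Milliken's theorem [Mil], which we prove for completeness.

**Lemma 4.3.** *Let $h,q\geq1$.*

*(i) Consider a tree with $N\geq qh$ levels in which each node $\mu$ carries a finite nonempty set $E_\mu$ and, unless it is on the last level, has children $\mu b$ for $b\in E_\mu$. Colour the nodes with $q$ colours so that nodes of the same colour carry the same set. Then some colour, with set $E$, contains a copy of $E^{<h}$.*

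*(ii) Fix a finite nonempty $E$. For $N$ large enough, every $q$-colouring of $E^{<N}\times E^{<N}$ is constant on a product of two copies of $E^{<h}$.*

*(iii) Fix a finite nonempty $E$. For $N$ large enough, every $q$-colouring of the ordered pairs of incomparable nodes of $E^{<N}$ admits a copy of $E^{<h}$ on which the colour of a pair depends only on the two letters of its fork.*

*Proof.* (i) We show by induction on $N$ that if $h_1+\dots+h_q\le N$, then some colour $c$ contains a copy with $h_c$ levels. If some $h_c$ is $0$, take the empty copy. Otherwise, let $c$ be the colour of the root, and apply the induction hypothesis above each child, with $h_c$ lowered by one. If some child yields a copy in another colour, we are done. If not, attach the copies of colour $c$ to the root.

(ii) Let $\gamma$ be the colouring and take $N\ge qh$. Colour $\nu\in E^{<N}$ by the function $\mu\mapsto\gamma(\mu,\nu)$ on $E^{<qh}$. The number of such functions does not depend on $N$. So for large $N$, part (i) gives a copy of $E^{<h}$ on which this function is always the same. This is the second factor. Applying (i) to the common function gives the first.

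(iii) Call a copy *locally uniform* if the colour of a pair in it depends only on its whole fork. We first show, by induction on $h$, that locally uniform copies of $E^{<h}$ exist for $N$ large enough. The case $h=1$ is trivial.

Suppose $N'$ suffices for $h$. Start with the subtrees above the children of the root. Apply (ii) once for each ordered pair $a\neq b$ of letters, shrinking the two subtrees concerned each time. If $N$ is large enough, this leaves a copy of $E^{<N'}$ above each child, such that the colouring is constant on the product of any two distinct ones. Take a locally uniform copy of $E^{<h}$ inside each and attach them to the root. This gives a locally uniform copy of $E^{<h+1}$.

Now take a locally uniform copy of $E^{<H+1}$ with $H$ large. Colour each $\rho\in E^{<H}$ by the function that sends $(a,b)$ to the colour of the pairs with fork $(\rho;a,b)$. By (i), there is a copy of $E^{<h}$ on which this function is always the same. By ¶4.2, the composite copy is as required. ∎

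**Proposition 4.4.** *If $(\mathcal D,\mathcal E)$ has no bound, then there is a $\mathcal D$-admissible table for $\mathcal E$.*

*Proof.* By a *system* on $E^{<h}$ we mean injective $k$-tuples $\bar y_\mu$ and members $A_\mu$ of some $\mathcal D$-family, indexed by $\mu\in E^{<h}$, such that $A_\nu(\bar y_\mu)=b$ whenever $\mu b\preceq\nu$. Restricting a system to a copy gives a system.

Take a tall $\mathcal E$-tree realized by a $\mathcal D$-family. For each internal node $\nu$, let $A_\nu$ be the set attached to some leaf above $\nu$. Colour the internal nodes by their pools and apply Lemma 4.3(i). As there are finitely many pools, a single $E\notin\mathcal E$ has systems on $E^{<h}$ for all $h$.

Next colour each incomparable pair $(\mu,\nu)$ by $A_\nu(\bar y_\mu)$ and apply Lemma 4.3(iii). As there are finitely many tables, a single table $(E,\tau)$ has the following property. For every $h$, there is a system on $E^{<h+1}$ in which $A_\nu(\bar y_\mu)=\tau(a,b)$ whenever the fork of $(\mu,\nu)$ has letters $a,b$. In this system,
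$$B_\eta(\bar p_\mu)=A_{\eta\restriction h}(\bar y_\mu)\qquad\text{for all }\eta\in E^{\mathbb N}\text{ and }|\mu|<h.\tag{$\dagger$}$$

It remains to deal with possible repetitions among the points $y_{\mu,i}$. Let $I$ be the set of coordinates that are not constant on $E$. It is nonempty because $|E|\ge2$. Call $(\mu,i)$ *active* if $i\in I$.

We claim that distinct active points $(\mu,i)$ and $(\mu',i')$, with $|\mu|\le|\mu'|<h$, satisfy $y_{\mu,i}\ne y_{\mu',i'}$. If $\mu=\mu'$, this holds because $\bar y_\mu$ is injective. Otherwise, let $\eta$ range over the extensions of $\mu'$. Then $B_\eta(\mu,i)$ is constant, while $B_\eta(\mu',i')$ takes both values. The claim follows from ($\dagger$).

Given $n$ distinct active points, choose $h$ larger than their lengths. By the claim and ($\dagger$), the trace of the $B_\eta$ on these points is contained in the trace of a $\mathcal D$-family on an injective tuple. So it belongs to $\mathcal D$.

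Finally, modify $\tau$ by setting each coordinate outside $I$ to the constant value that it has on $E$. This does not affect active points, and it makes the value at every other point independent of $\eta$. The modified table is $\mathcal D$-admissible by Lemma 2.4. ∎

**Proposition 4.5.** *(i) It is decidable whether a given table for $\mathcal E$ is $\mathcal D$-admissible.*

*(ii) Suppose that a $\mathcal D$-admissible table for $\mathcal E$ exists, and let $G_0,G_1,\dots$ be any $\mathcal E$-approximators on $\{0,1\}^*$. Then some binary language in $\mathrm{REG}[\mathcal D]$ is approximated by none of them.*

*Proof.* Write $\mu\in E^*$ as a word of $k|\mu|$ bits, and identify the point $(\mu,i)$ with the word $\mu0^{i-1}$. This identification is injective, since the length determines $|\mu|$ and $i$. Each $B_\eta$ thus becomes a binary language. For $n$ distinct words $\bar x$, put
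$$F(\bar x)=\{B_\eta(\bar x)\mid\eta\in E^{\mathbb N}\}.$$

If the binary word $\nu\in E^*$ is longer than $x$, then $B_\eta(x)$ is the same for all $\eta$ extending $\nu$. An automaton reading $x$ and $\nu$ in blocks of $k$ bits can compute this value. It checks that $x$ has the form $\mu0^{i-1}$. It also remembers the first pair of blocks at which $\mu$ and $\nu$ differ or, if there is none, the block of $\nu$ that follows $\mu$.

Quantifying existentially over $\nu$, Fact 1.7 shows that the relations "$b\in F(\bar x)$" are regular, effectively in the table. By Lemma 2.4, the table is $\mathcal D$-admissible exactly when all values of $F$ lie in $\mathcal D$. This is a first-order sentence, which proves (i).

For (ii), $F$ witnesses that every $B_\eta$ is in $\mathrm{REG}[\mathcal D]$. We build $\eta$ one letter at a time. Given $\mu=\eta\restriction j$, the pool $G_j(\bar p_\mu)$ lies in $\mathcal E$, so it does not include $E$. Choose $\eta_j\in E\setminus G_j(\bar p_\mu)$. Then $B_\eta(\bar p_\mu)=\eta_j$, so $G_j$ does not approximate $B_\eta$. ∎

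## 5. The inclusion problem and the cardinality theorem

The last two sections combine as follows.

**Theorem 5.1.** *For specifications $\mathcal D$ and $\mathcal E$, the following are equivalent.*

1. *In every first-order structure, every set with a definable $\mathcal D$-approximator has a definable $\mathcal E$-approximator.*
2. *$\mathrm{REG}[\mathcal D]\subseteq\mathrm{REG}[\mathcal E]$.*
3. *Countably many $\mathcal E$-approximators suffice to approximate all binary languages in $\mathrm{REG}[\mathcal D]$.*
4. *There is no $\mathcal D$-admissible table for $\mathcal E$.*
5. *The pair $(\mathcal D,\mathcal E)$ has a bound.*

*Whether these conditions hold is decidable from $\mathcal D$ and $\mathcal E$.*

*Proof.* Fact 1.7 gives (1)⇒(2), and (2)⇒(3) holds because there are countably many automata. The implications (3)⇒(4), (4)⇒(5) and (5)⇒(1) are Proposition 4.5(ii), Proposition 4.4 and Theorem 3.5 respectively. There are finitely many tables for $\mathcal E$, so (4) is decidable by Proposition 4.5(i). ∎

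For $\mathcal E=\mathrm{Exact}$ there are only four tables, and we can inspect them by hand. A **maximal chain** is a pool of $n+1$ patterns that is linearly ordered by the coordinatewise order. The maximal chains are obtained from one another by permuting coordinates.

**Lemma 5.2.** *For every table for $\mathrm{Exact}$ and every $n$, the trace of the $B_\eta$ on some injective $n$-tuple includes a maximal chain.*

*Proof.* Here $E=\{0,1\}$ and the points are binary strings. At least one row below applies. In it, let $i$ range over $1,\dots,n$ and $j$ over $0,\dots,n$. The last column is read off Definition 4.1.

| Case | $x_i$ | $\eta$ | $B_\eta(\bar x)$ |
|---|---|---|---|
| $\tau(1,0)=0$ | $1^{i-1}$ | $1^j000\cdots$ | $1^j0^{n-j}$ |
| $\tau(0,1)=1$ | $0^{i-1}$ | $0^j111\cdots$ | $0^j1^{n-j}$ |
| $\tau(1,0)=1$ and $\tau(0,1)=0$ | $1^i00$ | $1^j0111\cdots$ | $0^j1^{n-j}$ |

In each case the $n+1$ patterns form a maximal chain. ∎

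**Theorem 5.3.** *Let $\mathcal D$ be a specification.*

*(i) If some maximal chain is not in $\mathcal D$, then in every structure, every set with a definable $\mathcal D$-approximator is definable. In particular, $\mathrm{REG}[\mathcal D]$ is the class of regular languages.*

*(ii) Otherwise, $\mathrm{REG}[\mathcal D]$ contains all of the continuum many initial segments of the lexicographic order on $\{0,1\}^*$.*

*Proof.* (i) Suppose there were a $\mathcal D$-admissible table for $\mathrm{Exact}$. Permuting the tuple of Lemma 5.2 would then put every maximal chain in $\mathcal D$. So there is no such table, and Theorem 5.1 applies.

(ii) An automaton can determine the lexicographic order of its $n$ inputs. The patterns that initial segments can have on them form the maximal chain given by that order, and the automaton outputs this chain. ∎

The sets in (ii) are analogues of the Dedekind cuts in [ASM, §4]: given a member and a non-member, one can tell which is which. We can now answer the second riddle.

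**Theorem 5.4 (Cardinality theorem).** *Let $n\geq1$ and $A\subseteq U$. Let $f\colon U^{(n)}\to\{0,\dots,n\}$ satisfy*
$$f(x_1,\dots,x_n)\neq|A\cap\{x_1,\dots,x_n\}|\qquad\text{for all }\bar x\in U^{(n)}.$$

*(Automata version.) If $U=\Sigma^*$ and $f$ is computed by a finite automaton, then $A$ is regular.*

*(First-order version.) In general, both $A$ and its complement are defined by $\exists^*\forall^*$ formulas in equality and the relations $f(\bar x)=j$. The number of parameters is bounded in terms of $n$ alone.*

*Proof.* Let $F(\bar x)$ be the set of patterns whose weight is not $f(\bar x)$. This is a $\mathrm{Card}_n$-approximator that approximates $A$.

A maximal chain contains a pattern of each weight, so it is not in $\mathrm{Card}_n$. By Lemma 5.2, no table for $\mathrm{Exact}$ is $\mathrm{Card}_n$-admissible. By Proposition 4.4, the pair $(\mathrm{Card}_n,\mathrm{Exact})$ has a bound $d$, which depends only on $n$.

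Theorem 3.5 now gives $r<d$ and an assignment $\sigma$ on at most $d-1$ points such that
$$A(y)=b\iff C_r(\sigma[y\mapsto b])\qquad\text{for all }y\in U,\ b\in\{0,1\}.\tag{$\ddagger$}$$
Lemma 3.3 gives the first-order version, and Fact 1.7 then gives the automata version. ∎

**Remark 5.5.** The theorem applies equally to regular sets of finite trees, to Presburger-definable subsets of $\mathbb N^s$ and to semialgebraic subsets of $\mathbb R^s$. Each of the corresponding classes of relations is closed under first-order definitions with parameters.

Parameters cannot be dropped in general. On an infinite set with no structure and with $n=2$, the constant function $f=2$ works for every singleton $A$.

Since the defining formulas do not depend on $A$, the theorem also has an effective form.

**Corollary 5.6.** *Given $n$ and an automaton computing $f\colon(\Sigma^*)^{(n)}\to\{0,\dots,n\}$, one can decide whether some language $A$ satisfies the hypothesis of Theorem 5.4. If so, one can construct an automaton for such a language.*

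*Proof.* Find a bound $d$ by the search in ¶2.6. By ($\ddagger$), every such $A$ is defined, with parameters, by one of finitely many known formulas. For each formula, the statement that it defines a suitable $A$ is a first-order condition on the parameters. By Fact 1.7, we can decide whether suitable parameters exist, find them, and build the automaton. ∎

## 6. Comparing finite automata with Turing machines

The results of [Tan1, Tan3, ADHP] might suggest that the two models always obey the same inclusions. One half of this is true.

**Proposition 6.1.** *If $\mathrm{REC}[\mathcal D]\subseteq\mathrm{REC}[\mathcal E]$, then $\mathrm{REG}[\mathcal D]\subseteq\mathrm{REG}[\mathcal E]$, and the corresponding inclusion holds in every structure.*

*Proof.* Regular approximators are computable, and there are countably many computable approximators. So condition (3) of Theorem 5.1 holds. ∎

Thus every inclusion between frequency classes found in [KS] holds for automata. The other half is false.

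**Proposition 6.2.** *There are specifications with $\mathrm{REG}[\mathcal D]\subseteq\mathrm{REG}[\mathcal E]$ and $\mathrm{REC}[\mathcal D]\not\subseteq\mathrm{REC}[\mathcal E]$.*

*Proof.* Let $\mathcal E=\mathrm{Freq}_{1,2}$, the set of proper subsets of $\{0,1\}^2$. Let $\mathcal D$ consist of the pools of arity $4$ that omit $1111$, or whose projection to the first two or to the last two coordinates lies in $\mathcal E$. This is a specification, since overwriting puts one of these projections in $\mathcal E$.

*The inclusion for automata.* Suppose that a family realizes an $\mathcal E$-tree of height $2$. Let $\bar x$ be the pair at the root and $\bar y$ the pair at its child $11$. The sets with $A(\bar x)=11$ take all four values on $\bar y$, so the two pairs are disjoint. The trace on $(\bar x,\bar y)$ contains $1111$ and has both projections full, so it is not in $\mathcal D$. Hence $2$ is a bound, and Theorem 5.1 applies.

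*The construction.* Identifying words with numbers, we build a set $A\subseteq\mathbb N$ by finite injury. Initially all its bits are $0$. At the start of stage $s$, each index $j<s$ owns a pair of consecutive numbers, which is either *waiting* or *done*. The pairs increase with $j$. A new pair is always waiting, and is chosen above the stage number and above all earlier pairs.

At stage $s$, look for the least $j<s$ whose pair is waiting and such that the $j$-th program, run on that pair for $s$ steps, returns a pool in $\mathcal E$. If there is one, then $j$ *acts*:

- its pair receives a pattern outside that pool and becomes done;
- all larger numbers receive the bit $0$;
- the indices $i$ with $j<i<s$ receive new pairs in place of their old ones.

In either case, the index $s$ then receives a new pair.

Each pair is acted on at most once, so each bit changes finitely often. Let $A$ be the limit. By induction, each index acts finitely often and has a final pair. If the $j$-th program computes an $\mathcal E$-approximator, then $j$ acts on its final pair, and those two bits never change again. Hence $A\notin\mathrm{REC}[\mathcal E]$.

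*A computable $\mathcal D$-approximator for $A$.* Given distinct $x_1,\dots,x_4$, run the construction to the end of stage $s=\max_i x_i$.

Suppose first that $\{x_1,x_2\}$ and $\{x_3,x_4\}$ are both waiting pairs. Both currently carry $00$. The lower one can become $11$ only through an action that sets the upper one to $00$ for good. So we may exclude $1111$.

Otherwise, let $\{x,y\}$, with $x<y$, be one of these two sets that is not a waiting pair. Let $a$ be the current bit of $x$. If this bit later changes, then the pair acted on either lies below $x$ or contains $x$. In the second case that pair was already waiting at the end of stage $s$, so it does not contain $y$. In both cases $y$ lies above the pair acted on. It is therefore set to $0$ and never again belongs to an owned pair. So we may exclude all patterns in which $(x,y)$ has the value $(1-a,1)$.

In both situations the remaining patterns form a pool in $\mathcal D$. Hence $A\in\mathrm{REC}[\mathcal D]$. ∎

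## 7. Questions and further discussion

**Question 7.1.** *Do automata and Turing machines obey the same inclusions among the frequency specifications $\mathrm{Freq}_{m,n}$?*

The specification $\mathcal D$ of Proposition 6.2 is not of this form. Theorem 5.1 decides each instance for automata, but does not give a closed formula in the parameters.

**Question 7.2.** *How many states are needed for the automaton in Theorem 5.4, in terms of $n$, the automaton for $f$ and the lengths of the parameters?*

The dependence on the parameters is unavoidable, as the singletons of Remark 5.5 show. We have made no attempt to optimize the rest.

**Question 7.3.** *For which structures can the $\exists^*\forall^*$ definitions in Theorem 5.4 be replaced by existential ones?*

Kummer's theorem is a statement of this kind for the natural numbers equipped with all computable relations. Our argument does not recover it, because Merlin's survival is a universal condition.
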